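# A short proof of the Marshall–Martin antipode formula for lattices of order ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall and Martin found a cancellation-free formula for the antipode of their Hopf monoid of lattices of order ideals. Their proof computes Euler characteristics of non-convex subfans of the braid fan. We derive the formula directly from the equation that defines the antipode, using one bijection and the fact that a nonempty finite acyclic digraph has a source. Their classification of the terms follows as a corollary. The same proof gives the antipode of the larger Hopf monoid of near-topologies.

## 1. Introduction

Marshall and Martin [MM] introduced a Hopf monoid of set families. Their main theorem [MM, Theorem 4.15] concerns the submonoid **LOI** spanned by the families $J(P)$ of order ideals of finite posets. It states that the antipode is

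$$
\mathsf S(J(P))=\sum_{Q\text{ a good fracturing of }P}(-1)^{c(Q)+|P\setminus Q|}\,J(Q).
$$

A fracturing is *good* if it occurs in Takeuchi's general formula for the antipode. They also show that the good fracturings are exactly the acyclic ones that contain all minimal elements of $P$ [MM, Proposition 4.12]. All definitions are recalled in Section 2.

**The known proof.** The only earlier proof I know is the one in [MM], which follows the topological method of Aguiar and Ardila [AA]. It has five steps.

1. Compute all iterated coproducts, and describe the set compositions that produce a given $Q$ (Propositions 4.2 and 4.5). These form a fan, which need not be convex.
2. Cover that fan by convex fans indexed by "betrayal functions", and show that these are open cells (Proposition 4.7).
3. Determine which fans are nonempty (Proposition 4.12).
4. Show that the convex fans in the cover have a common point (Proposition 4.14).
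5. Apply inclusion–exclusion to the cover, and compute the Euler characteristic of each intersection.

Elements of the ground set that lie outside $P$ are treated separately (Proposition 3.4).

**What is new.** We prove both the formula and the classification without any of these steps. We never determine which set compositions produce a given term, and we use no geometry and no lemma from [MM]. Elements outside $P$ are handled in the same computation.

The proof does not use antisymmetry. It therefore also gives a cancellation-free antipode formula for near-topologies (Section 4), which answers Question 3 of [MM, §7] for that submonoid.

**Credit.** Cancelling over sets of sources of an acyclic digraph is a classical device. Humpert and Martin [HM, Theorem 3.1] combined it with the antipode recursion to compute the antipode of the Hopf algebra of graphs, and our argument follows that pattern. The new ingredient is the lemma in Section 3. It shows that the pattern applies to **LOI**, even though contraction by a set there destroys the whole order filter that the set generates.

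## 2. Definitions and statement

### The Hopf monoid

A *grounded family* on a finite set $I$ is a family $\mathcal F\subseteq 2^I$ with $\emptyset\in\mathcal F$. The ground set $I$ is part of the data. The product of families on disjoint ground sets, the restriction to $A\subseteq I$, and the contraction by $A$ are

$$
\begin{aligned}
\mathcal F\cdot\mathcal G&=\{X\cup Y: X\in\mathcal F,\ Y\in\mathcal G\},\\
\mathcal F|_A&=\{X\cap A: X\in\mathcal F\}&&\text{on the ground set }A,\\
\mathcal F/_A&=\{X\in\mathcal F: X\cap A=\emptyset\}&&\text{on the ground set }I\setminus A.
\end{aligned}
$$

We take formal linear combinations of families over an arbitrary field. The *antipode* $\mathsf S$ is the identity on the empty ground set, and for $I\neq\emptyset$ it satisfies the defining equation (see [AM, §8.4])

$$
\sum_{A\subseteq I}\mathcal F|_A\cdot\mathsf S(\mathcal F/_A)=0. \tag{1}
$$

The term $A=\emptyset$ is $\mathsf S(\mathcal F)$, so (1) determines $\mathsf S$ by induction on $|I|$. Iterating (1) gives Takeuchi's formula

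$$
\mathsf S(\mathcal F)=\sum_{\Phi}(-1)^{|\Phi|}\mathcal F^{\Phi},
\qquad
\mathcal F^{(A_1,\dots,A_k)}=\mathcal F|_{A_1}\cdot(\mathcal F/_{A_1})^{(A_2,\dots,A_k)}. \tag{2}
$$

Here $\Phi$ runs over the ordered partitions of $I$ into nonempty blocks, $|\Phi|$ is the number of blocks, and $\mathcal F^{()}=\mathcal F$ when $I=\emptyset$. In the notation of [MM], $\mathcal F^\Phi=\mu_\Phi\Delta_\Phi(\mathcal F)$.

### Posets

We use the same letter for a poset and its underlying set, and "above" means $\geq$. For a poset $P$ on a subset of $I$, write $[P]_I$ for the family $J(P)$ of order ideals of $P$, with ground set $I$. These families form the basis of $\mathbf{LOI}[I]$.

The family $[P]_I$ determines $P$. Its union is the set $P$, and $a\le b$ exactly when every ideal containing $b$ contains $a$.

For $A\subseteq I$, put

$$
{\uparrow}A=\{x\in P: x\geq a\text{ for some }a\in A\cap P\}.
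$$

Let $P|_A$ and $P/A$ be the subposets induced on $P\cap A$ and $P\setminus{\uparrow}A$, respectively. Writing $+$ for disjoint union of posets, we have

$$
[P]_A\cdot[R]_B=[P+R]_{A\sqcup B},\qquad
[P]_I|_A=[P|_A]_A,\qquad
[P]_I/_A=[P/A]_{I\setminus A}. \tag{3}
$$

The first identity is immediate. For the second, an ideal of $P$ meets $A$ in an ideal of $P|_A$, and each ideal of $P|_A$ arises in this way from the ideal it generates in $P$. For the third, an ideal of $P$ avoids $A$ exactly when it lies in $P/A$, which is itself an ideal of $P$.

### Fracturings

A *fracturing* $Q$ of $P$ is a disjoint union of induced subposets of $P$. It need not use every element of $P$. We call its connected components *pieces*, and denote their number by $c(Q)$. Thus a fracturing amounts to a set of pairwise disjoint, nonempty, connected induced subposets of $P$.

The *conflict digraph* of $Q$ has the pieces as vertices. For distinct pieces $C$ and $D$, it has an arrow $C\to D$ when some element of $C$ lies above some element of $D$ in $P$. A *source* of $Q$ is a piece that no arrow enters.

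Call $Q$ *admissible* if

- its conflict digraph is acyclic, and
- every element of $P$ lies above some element of $Q$.

The second condition says that $Q$ contains all minimal elements of $P$. Let $\operatorname{Adm}(P)$ be the set of admissible fracturings.

Following [MM], call $Q$ *good* if $[Q]_I=[P]_I^{\Phi}$ for some $\Phi$.

**Theorem (Marshall–Martin).** *Let $P$ be a poset on a subset of a finite set $I$. Then*

$$
\mathsf S[P]_I=\sum_{Q\in\operatorname{Adm}(P)}(-1)^{c(Q)+|I\setminus Q|}\,[Q]_I. \tag{4}
$$

*Moreover, a fracturing is good if and only if it is admissible.*

Since $[Q]_I$ determines $Q$, the terms of (4) are distinct basis elements. The formula is therefore cancellation-free and grouping-free. Taking $I=P$ gives Theorem 4.15 and Proposition 4.12 of [MM].

## 3. The proof

**Lemma.** *Fix $A\subseteq I$. The map $R\mapsto P|_A+R$ is a bijection from $\operatorname{Adm}(P/A)$ to the set of those $Q\in\operatorname{Adm}(P)$ for which $A\cap P$ is a (possibly empty) union of sources of $Q$.*

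*Proof.* Let $R$ be any fracturing of $P/A$. Then $Q=P|_A+R$ is a fracturing of $P$. The components of $P|_A$ are sources of $Q$, because they are mutually incomparable and $R$ avoids ${\uparrow}A$.

Conversely, suppose that $A\cap P$ is a union of sources of a fracturing $Q$ of $P$. No arrow joins two of these sources, so they are the components of $P|_A$. No arrow enters them from the other pieces, so the other pieces avoid ${\uparrow}A$. Hence $Q=P|_A+R$ for a unique fracturing $R$ of $P/A$.

It remains to see that $Q$ is admissible exactly when $R$ is. The digraph of $R$ is obtained from that of $Q$ by deleting some sources. A source lies on no cycle, so one digraph is acyclic exactly when the other is. Finally, ${\uparrow}Q={\uparrow}A\cup{\uparrow}R$ is all of $P$ exactly when every element of $P/A$ lies above an element of $R$. ∎

*Proof of the theorem.* Let $\mathsf T[P]_I$ denote the right side of (4). On the empty ground set, $\mathsf T$ is the identity. So it suffices to show that $\mathsf T$ satisfies (1) when $I\ne\emptyset$. By (3), the sum that must vanish is

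$$
\sum_{A\subseteq I}\ \sum_{R\in\operatorname{Adm}(P/A)}(-1)^{c(R)+|I\setminus(A\cup R)|}\,[P|_A+R]_I .
$$

By the lemma, each $P|_A+R$ is admissible. Fix $Q\in\operatorname{Adm}(P)$, and let $s$ be its number of sources. Again by the lemma, $Q$ occurs exactly once for each set $A$ formed from

- an arbitrary set $K$ of sources of $Q$, and
- an arbitrary subset $Z$ of $I\setminus P$.

For that occurrence, $c(R)=c(Q)-|K|$ and $A\cup R=Q\sqcup Z$. The coefficient of $[Q]_I$ is therefore

$$
(-1)^{c(Q)+|I\setminus Q|}\sum_{K,Z}(-1)^{|K|+|Z|}
=(-1)^{c(Q)+|I\setminus Q|}\,(1-1)^{\,s+|I\setminus P|}.
$$

If $P$ is empty, then $|I\setminus P|>0$. Otherwise $Q$ is nonempty and its digraph is acyclic, so $s>0$. In both cases the coefficient is zero. This proves (4).

For the last assertion, (3), the lemma and induction on the number of blocks of $\Phi$ show that every $[P]_I^\Phi$ equals $[Q]_I$ for some admissible $Q$. Conversely, if $Q$ is admissible, then $[Q]_I$ has nonzero coefficient in (4), so it must occur in (2). ∎

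**Example.** Let $P$ be the poset on $I=\{1,2,3\}$ with $1<3$ and $2<3$, and let $Q$ have pieces $\{1\}$ and $\{2\}$. In [MM, Example 4.4], this $Q$ gives a non-convex fan with seven cones. In our proof it has two sources, so it occurs for $A=\emptyset,\{1\},\{2\},\{1,2\}$, with signs $-,+,+,-$.

## 4. Beyond posets

This section is not needed for the theorem.

A *near-topology* is a grounded family closed under unions and intersections. Near-topologies span a Hopf monoid containing **LOI** [MM, §3].

By the classical correspondence between finite topologies and preorders, near-topologies on $I$ are exactly the families $[P]_I$ with $P$ a preorder on a subset of $I$. Indeed, given a near-topology $\mathcal F$, define $a\le b$ on $\bigcup\mathcal F$ to mean that every member containing $b$ contains $a$. Every member of $\mathcal F$ is then an ideal. Conversely, every ideal is a union of principal ideals, and each principal ideal is an intersection of members of $\mathcal F$.

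Define fracturings and admissibility for preorders by the same words as in Section 2, with connectedness referring to the comparability graph. The second condition for admissibility now says that $Q$ meets every minimal equivalence class of $P$.

**Corollary.** *The theorem holds for every preorder $P$ on a subset of $I$. Thus (4) is a cancellation-free and grouping-free formula for the antipode of every near-topology.*

*Proof.* Antisymmetry was not used in recovering $P$ from $[P]_I$, in (3), or in Section 3. ∎

**Remark.** The other Hopf monoid directly above **LOI** in the hierarchy of [MM] is that of antimatroids. There the nonzero coefficients, in characteristic zero, need not be $\pm1$. On the ground set $\{1,2,a,b\}$, consider the antimatroids

$$
\begin{aligned}
\mathcal F&=\{\emptyset,\,1,\,2,\,12,\,1a,\,2a,\,12a,\,12b,\,1ab,\,2ab,\,12ab\},\\
\mathcal G&=\{\emptyset,1\}\cdot\{\emptyset,2\}\cdot\{\emptyset,a,ab\}.
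\end{aligned}
$$

Suppose that $\mathcal F^\Phi=\mathcal G$. Then $a$ and $b$ lie in the same block of $\Phi$, because $\{\emptyset,a,ab\}$ is not a product of families on $\{a\}$ and $\{b\}$. Let $U\subseteq\{1,2\}$ be the union of the earlier blocks. We need $(\mathcal F/_U)|_{\{a,b\}}=\{\emptyset,a,ab\}$, which forces $U=\{1\}$ or $U=\{2\}$.

Of the four remaining candidates for $\Phi$, exactly $(1,ab,2)$ and $(2,ab,1)$ give $\mathcal G$. By (2), the coefficient of $\mathcal G$ in $\mathsf S(\mathcal F)$ is $-2$.

## References

[AA] M. Aguiar and F. Ardila, *Hopf monoids and generalized permutahedra*, Mem. Amer. Math. Soc. 289 (2023), no. 1437; arXiv:1709.07504.

[AM] M. Aguiar and S. Mahajan, *Monoidal Functors, Species and Hopf Algebras*, CRM Monograph Series 29, American Mathematical Society, 2010.

[HM] B. Humpert and J. L. Martin, *The incidence Hopf algebra of graphs*, SIAM J. Discrete Math. 26 (2012), 555–570; arXiv:1012.4786.

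[MM] K. Marshall and J. L. Martin, *Hopf monoids of set families*, arXiv:2205.05772.
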